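\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bo}{\partial}
\newcommand{\tA}{\tilde{A}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Constant angle caustics]
{Constant angle caustics and capillary floating: A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{floating in neutral equilibrium, contact angle, billiard map,
constant angle caustics, Gutkin curves, $p$-adic absolute values}


\begin{abstract}
Gutkin characterized the convex billiard tables with a constant angle
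caustic, and hence the cylinders that float in neutral equilibrium in
every orientation, by a condition on Fourier coefficients. We obtain his
criterion by asking when a single complex function is real. He also
deduced a complete list of these domains from two arithmetic conjectures
about the equation $\tan n\de=n\tan\de$, one of which was later proved by
Cyr. We give short proofs of both. Thus the entire classification holds
unconditionally and has a brief, self-contained proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: Floating cylinders and Gutkin's theorem}
\label{intro}

The study of bodies held at a liquid surface by capillary forces began
with Laplace. In the model of neutral equilibrium investigated by
Finn~\cite{Fi}, gravity is absent and the liquid surface is flat. It must
meet the body at a prescribed {\em contact angle} $\ga$. For an infinite
cylinder with a convex cross-section $\Om$, an equilibrium is therefore
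a chord of $\Om$ that makes the prescribed angle with $\bo\Om$ at both
ends. A round cylinder has such a chord in every direction. One would
like to know which other cylinders do.

Gutkin~\cite{Gu} recognized this as a question about the billiard in
$\Om$. The cylinder floats in every orientation precisely when a ball
that leaves the boundary at the angle $\de=\pi-\ga$ always returns to it
at that angle. His main result, \cite[Theorem 1]{Gu}, says that this
happens if and only if the radius of curvature of $\bo\Om$ contains no
harmonics of order $n>1$ except those for which
\begin{equation}\label{sin_eq}
\frac{\sin(n-1)\de}{n-1}=\frac{\sin(n+1)\de}{n+1}.
\end{equation}
For $\de\ne\pi/2$ this is the equation $\tan n\de=n\tan\de$. Gutkin
conjectured that a solution $\de\in(0,\pi)\setminus\{\pi/2\}$ determines
$n$, and that $\de/\pi$ is irrational. Assuming both conjectures, he
listed all of the floating domains in
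\cite[Theorems 2--5]{Gu}.\footnote{We follow the numbering in the arXiv
version of \cite{Gu} of December 2010.}

\medskip

Several proofs of the criterion are known. Gutkin turns a formula for the
slope of a chord into a convolution equation and computes the Fourier
transform of its kernel; see also \cite{Ta}. Aougab, Sun, Tabachnikov and
Wang~\cite{ASTW} prove the necessity from the second derivatives of the
chord length. Baranzini, Bialy and Sorrentino~\cite{BBS} reach the same
equation through the support function. All of these proofs use Fourier
coefficients, and so does ours.

The irrationality conjecture was proved by Cyr~\cite{Cy}, who constructed
special bases of cyclotomic fields. The uniqueness of $n$ would follow
from the irreducibility of certain polynomials. Borisov, Filaseta, Lam and
Trifonov~\cite{BFLT} established that irreducibility for a set of $n$ of
density one; the idea of studying the roots of these polynomials
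$p$-adically comes from their work. The description of the tables by a
single harmonic is quoted in later papers, for instance in \cite{Bi}, but
we know of no earlier proof of the uniqueness for all $n$.

The uniqueness conjecture is the analogue, for the Gegenbauer polynomials
with parameter $2$, of Stieltjes' conjecture on common roots of Legendre
polynomials. A proof of the latter by Newton polygons was recently given
by Deng~\cite{De}; see also Kadets and Mangoubi~\cite{KM}.
Nguyen-Dang~\cite{ND} studies the arithmetic of Jacobi polynomials more
generally, and we have not determined whether his results extend to the
family considered here. None of these works is used below.

\medskip

The paper is organized as follows. In section~\ref{birkhoff} we prove
Gutkin's criterion, Theorem~\ref{criterion_thm}. The two sides of
equation~\eqref{sin_eq} come from the $n$-th and $(-n)$-th Fourier
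coefficients of one function, and the criterion says that this function is
real. No convolution, kernel or generating function is needed. In
section~\ref{trig} Rolle's theorem replaces the analysis of the branches
of the tangent and of the auxiliary polynomials in \cite{Gu}.
Section~\ref{numb} settles the two conjectures. The irrationality takes
one paragraph. The uniqueness, Theorem~\ref{unique_thm}, follows by
comparing the real and the $p$-adic size of one integer. In
section~\ref{impli} we deduce the classification for billiards and for
floating, with no conjectural hypothesis. Only textbook facts are assumed.

\section{The billiard map: Constant angle caustics and a real function}
\label{birkhoff}

A {\em regular billiard table} is a compact convex domain $\Om\subset\C$
whose boundary is of class $C^2$ and has positive curvature. We orient
$\bo\Om$ counterclockwise and denote by $z(\al)$ the point where the
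tangent has direction $\al\in\R/2\pi\Z$. Then
$$
z'(\al)=\rho(\al)e^{i\al},\qquad
\rho(\al)\sim\sum_{k\in\Z}c_ke^{ik\al},\qquad c_{-k}=\bar c_k,
$$
where $\rho>0$ is the radius of curvature. Since $z$ is periodic,
$c_{-1}=c_1=0$. Thus $\Om$ is a disc if and only if $c_k=0$ for all
$k>1$.

Let $0<\de<\pi$, and let $\Ga_\de$ be the set of chords that leave
$\bo\Om$ at the angle $\de$ to the oriented tangent. Following
\cite{Gu}, we call $\Ga_\de$ a {\em constant angle caustic}, or just a
{\em caustic}, if it is invariant under the billiard map. This means that
each of these chords also arrives at the angle $\de$.

\begin{thm}[Gutkin]\label{criterion_thm}
Let $\Om$ be a regular billiard table and let $0<\de<\pi$. Then
$\Ga_\de$ is a caustic for $\Om$ if and only if $c_n=0$ for every $n>1$
that violates equation~\eqref{sin_eq}. In this case the billiard map acts
on $\Ga_\de$ by $\al\mapsto\al+2\de$.
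\begin{proof}
The chord of $\Ga_\de$ issuing from $z(\be-\de)$ has direction $\be$. It
arrives at the angle $\de$ exactly when it ends at $z(\be+\de)$. A line
meets $\bo\Om$ at most twice, so $\Ga_\de$ is a caustic if and only if
the continuous function
\begin{equation}\label{chord_eq}
L(\be)=e^{-i\be}\bigl(z(\be+\de)-z(\be-\de)\bigr)
\end{equation}
is real. Integrating $z'=\rho e^{i\al}$ term by term, we get
$$
L(\be)\sim 2\sum_{k\ne\pm1}c_k\,\frac{\sin(k+1)\de}{k+1}\,e^{ik\be}.
$$
A function is real if and only if its $n$-th coefficient is conjugate to
its $(-n)$-th for all $n\ge0$. This is automatic here for $n=0,1$, and for
$n>1$ it reads
$$
c_n\,\frac{\sin(n+1)\de}{n+1}=c_n\,\frac{\sin(n-1)\de}{n-1}.\qedhere
$$
\end{proof}
\end{thm}

\begin{rem}
{\em If $\Om$ is not a disc, then $c_n\ne0$ for some $n>1$, and the
criterion forces equation~\eqref{sin_eq} to hold for this $n$. This gives
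the formulation by three conditions in \cite[Theorem 1]{Gu}.}
\end{rem}

\section{The trigonometric equations and Rolle's theorem}
\label{trig}

For $n>1$ let $A_n$ be the set of solutions $\de\in(0,\pi)$ of
equation~\eqref{sin_eq}. We will pass to the variable $x=e^{2i\de}$ and to
the polynomial equation
\begin{equation}\label{poly_eq}
n(1-x)(1+x^n)=(1+x)(1-x^n).
\end{equation}
The right side minus the left side is the polynomial $S_n$ of \cite{Gu}.
The facts in the next lemma are known; we include a direct proof.

\begin{lem}\label{rolle_lem}
Let $n>1$.

\noindent{\em 1}. The set $A_n$ has $n-2$ points, one in each interval
$(j\pi/n,(j+1)\pi/n)$, $1\le j\le n-2$. It is symmetric about $\pi/2$,
and it contains $\pi/2$ if and only if $n$ is odd.

\noindent{\em 2}. The complex roots of equation~\eqref{poly_eq} are $1$
and the numbers $e^{2i\de}$, $\de\in A_n$. In particular, they all have
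modulus one.
\begin{proof}
Let $U$ be the Chebyshev polynomial of degree $n-1$ defined by
$U(\cos\de)=\sin n\de/\sin\de$, and set
$$
g(\de)=n\cos n\de\,\sin\de-\sin n\de\,\cos\de.
$$
For all complex $\de$, with $x=e^{2i\de}$, we have
\begin{align*}
2g(\de)&=(n-1)\sin(n+1)\de-(n+1)\sin(n-1)\de,\\
-g(\de)&=U'(\cos\de)\sin^3\de,\\
-4ie^{i(n+1)\de}g(\de)&=n(1-x)(1+x^n)-(1+x)(1-x^n).
\end{align*}
The zeros of $U$ are $\cos(j\pi/n)$, $1\le j\le n-1$. By Rolle's theorem,
$U'$ has a zero between any two consecutive ones, and by degree it has no
other complex zeros. The first two identities now locate $A_n$. The rest
of claim 1 follows from $g(\pi-\de)=(-1)^ng(\de)$ and
$g(\pi/2)=n\cos(n\pi/2)$.

A root $x\ne1$ of equation~\eqref{poly_eq} is nonzero, so $x=e^{2i\de}$
with $\de\in\C$ and $\sin\de\ne0$. By the last two identities
$U'(\cos\de)=0$. Hence $-1<\cos\de<1$, so $\de$ is real, and modulo $\pi$
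it lies in $A_n$. The converse is clear from the identities.
\end{proof}
\end{lem}

In particular, $A_n$ contains a point other than $\pi/2$ if and only if
$n\ge4$. The set
$$
\tA=\bigcup_{n\ge4}A_n\setminus\{\pi/2\}
$$
is countable, dense in $(0,\pi)$, and symmetric about $\pi/2$.

\section{Number theory: Proofs of the two conjectures}
\label{numb}

\subsection{The angles are irrational multiples of $\pi$}
\hfill\break
The following proposition contains the theorem of Cyr~\cite{Cy}, which is
\cite[Conjecture 3]{Gu}. We will need the stronger statement in the next
subsection.

\begin{prop}\label{integer_prop}
Let $\de\in\tA$. Then $x=e^{2i\de}$ is algebraic but is not an algebraic
integer. In particular, $\de/\pi$ is irrational.
\begin{proof}
The number $x\ne\pm1$ satisfies equation~\eqref{poly_eq} for some
$n\ge4$. Suppose that it is an algebraic integer. Then so is
$$
y=(1-x)(1+x^n)=\frac{(1+x)(1-x^n)}{n}.
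$$
The conjugates of $x$ differ from $1$, and by Lemma~\ref{rolle_lem} they
lie on the unit circle. Hence every conjugate of $y$ has modulus less
than $4/n\le1$. The norm of $y$ is an integer, so $y=0$. This gives
$x^n=-1$ and then $x=-1$, a contradiction. Finally, roots of unity are
algebraic integers.
\end{proof}
\end{prop}

\subsection{The angle determines the harmonic}
\hfill\break
We recall a standard fact; see \cite[Chapter II]{Ne}. If an algebraic
number $u$ is not an algebraic integer, then for some prime $p$ the
$p$-adic absolute value, normalized by $\|p\|=1/p$, has an extension to
$\QQ(u)$ with $\|u\|>1$. It satisfies
$\|a+b\|\le\max(\|a\|,\|b\|)$, with equality when $\|a\|\ne\|b\|$.

The next theorem is \cite[Conjectures 1 and 2]{Gu}. The idea is that a
common solution for $m<n$ produces a number $w$ that is $p$-adically very
close to both $m$ and $n$. This makes $n$ exponentially large in $m$. But
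$w$ is a root of an integer polynomial depending only on $m$, and
Liouville's classical argument shows that it cannot be so close to so
large an integer.

\begin{thm}\label{unique_thm}
Every $\de\in\tA$ belongs to exactly one of the sets $A_n$.
\begin{proof}
Suppose that $\de\in A_m\cap A_n$, $\de\ne\pi/2$, where $4\le m<n$. Set
$x=e^{2i\de}$. Proposition~\ref{integer_prop}, applied to $\pi-\de$, shows
that $1/x$ is not an algebraic integer. We may therefore fix a $p$-adic
absolute value on $\QQ(x)$ with $\|x\|<1$. Then $\|1\pm x^k\|=1$ for all
$k\ge1$.

Set $w=(1+x)/(1-x)$, so that $\|w\|=1$. For $k=1,m,n$,
equation~\eqref{poly_eq} says that
\begin{equation}\label{w_eq}
w=k\,\frac{1+x^k}{1-x^k},\qquad\text{or equivalently}\qquad
x^k=\frac{w-k}{w+k}.
\end{equation}
Hence $\|k\|=1$ and $w-k=2kx^k/(1-x^k)$, so that
\begin{equation}\label{close_eq}
\|w-k\|=\|2\|\,\|x\|^k,\qquad k=1,m,n.
\end{equation}
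These three distances strictly decrease. Therefore
$$
\|m-1\|=\|2\|\,\|x\|,\qquad \|n-m\|=\|2\|\,\|x\|^m.
$$
The first equality shows that $\|x\|=1/q$, where $q\ge2$ is a power of $p$
dividing $m-1$. The second shows that $q^m$ divides $n-m$. Thus
\begin{equation}\label{lower_eq}
n>q^m.
\end{equation}

Now consider the integer polynomial
$$
P(T)=(T-1)^m(T+m)-(T+1)^m(T-m).
$$
By equation~\eqref{w_eq} with $k=1,m$, we have $P(w)=0$. On the other hand
$P(n)\ne0$. Indeed, otherwise $\xi=(n-1)/(n+1)$ would satisfy
$\xi^m=(n-m)/(n+m)$, that is,
$$
m\,\frac{1+\xi^m}{1-\xi^m}=n=\frac{1+\xi}{1-\xi}.
$$
Then equation~\eqref{poly_eq} with the exponent $m$ would have a root in
$(0,1)$, contrary to Lemma~\ref{rolle_lem}.

Since $\|w\|=\|n\|=1$, equation~\eqref{close_eq} gives
$$
\|P(n)\|=\|P(n)-P(w)\|\le\|n-w\|\le q^{-n}.
$$
Hence $q^n$ divides the nonzero integer $P(n)$. Each of the two terms of
$P(n)$ is a product of $m+1$ positive numbers with arithmetic mean $n$, so
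each lies in $(0,n^{m+1}]$. Thus
\begin{equation}\label{upper_eq}
q^n\le|P(n)|<n^{m+1}.
\end{equation}

The function $t/\log t$ increases for $t\ge e$. By
inequalities~\eqref{lower_eq} and~\eqref{upper_eq},
$$
\frac{q^m}{m\log q}<\frac{n}{\log n}<\frac{m+1}{\log q},
$$
that is, $q^m<m(m+1)$. This is false for $m\ge5$, because then
$2^m>m(m+1)$. For $m=4$ we have $q=3$, since $q$ divides $m-1$, and
$81>20$. This contradiction proves the theorem.
\end{proof}
\end{thm}

\begin{exa}
{\em The two points of $A_4$ satisfy $\tan^2\de=5$. Here
$3x^2+4x+3=0$, so $p=3$. We have $w=i\cot\de$ and $(4-w)(4+w)=81/5$, in
agreement with the value $\|w-4\|=3^{-4}$ given by
equation~\eqref{close_eq}.}
\end{exa}

\section{Unconditional implications for billiards and floating}
\label{impli}

For $\de\in\tA$ let $n(\de)\ge4$ be the unique integer such that
$\de\in A_{n(\de)}$. Note that $n(\pi-\de)=n(\de)$.

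\subsection{The list of tables with constant angle caustics}
\hfill\break
For $n>1$ and $0\le\tau<1$ let $\Om_{n,\tau}$ be the domain bounded by the
curve
$$
z(\al)=\int_0^\al(1+\tau\sin n\xi)\,e^{i\xi}\,d\xi.
$$
This curve is closed and real analytic, its curvature is positive, and its
tangent turns once. Thus $\Om_{n,\tau}$ is a regular table. These are
Gutkin's examples, and $\Om_{n,0}$ is a disc.

A similarity of the plane\footnote{Similar tables are called conformally
equivalent in \cite{Gu}.} replaces $\rho(\al)$ by
$\lambda\rho(\pm\al+\al_0)$, so it preserves the ratios $|c_k|/c_0$. For
$\Om_{n,\tau}$ we have $|c_n|/c_0=\tau/2$, and $c_k=0$ for all other
$k>0$. Hence the tables $\Om_{n,\tau}$ with $\tau>0$ are pairwise
dissimilar.

\begin{thm}\label{class_thm}
Let $\Om$ be a noncircular, regular billiard table, and let $0<\de<\pi$.

\noindent{\em 1}. If $\de\in\tA$, then $\Ga_\de$ is a caustic for $\Om$ if
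and only if $\Om$ is similar to $\Om_{n(\de),\tau}$ for some $0<\tau<1$.
The parameter $\tau$ is unique, and the billiard map on $\Ga_\de$ is a
rotation with the irrational rotation number $\de/\pi$.

\noindent{\em 2}. $\Ga_{\pi/2}$ is a caustic for $\Om$ if and only if
$\Om$ has constant width.

\noindent{\em 3}. If $\de\notin\tA\cup\{\pi/2\}$, then $\Ga_\de$ is not a
caustic for $\Om$.

\noindent{\em 4}. The following are equivalent: i) $\Om$ has a caustic
$\Ga_\de$ for some $\de\ne\pi/2$; ii) exactly one $c_n$ with $n>0$ is
nonzero, and this $n$ is at least $4$; iii) $\Om$ is similar to some
$\Om_{n,\tau}$ with $n\ge4$ and $0<\tau<1$.
\begin{proof}
Let $\de\in\tA$ and $n=n(\de)$. By Theorems~\ref{criterion_thm}
and~\ref{unique_thm}, $\Ga_\de$ is a caustic if and only if $c_k=0$ for
all positive $k\ne n$. Equivalently,
$\rho(\al)=c_0\bigl(1+\tau\sin n(\al-\al_0)\bigr)$ for some $\al_0$ and
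$\tau\ge0$. Here $\tau<1$ because $\rho>0$, and $\tau>0$ because $\Om$ is
not a disc. Since $\rho$ determines $\Om$ up to a translation, this says
that $\Om$ is similar to $\Om_{n,\tau}$. The statement about the rotation
follows from Theorem~\ref{criterion_thm} and
Proposition~\ref{integer_prop}. This proves claim 1.

Claim 2 is classical. For $\de=\pi/2$ the real part of the function $L$ in
equation~\eqref{chord_eq} is the width of $\Om$ in the direction $\be$.
Differentiating, we obtain
$$
L'(\be)=-iL(\be)+i\rho(\be+\pi/2)+i\rho(\be-\pi/2).
$$
Hence $(\Re L)'=\Im L$, and the width is constant exactly when $L$ is
real.

Claim 3 is immediate from Theorem~\ref{criterion_thm}. Claim 4 follows
from claim 3 and the proof of claim 1, because every $n\ge4$ equals
$n(\de)$ for some $\de\in\tA$.
\end{proof}
\end{thm}

Theorem~\ref{class_thm} contains \cite[Theorems 2--4]{Gu}, now free of
conjectures. The dense countable set of irrational rotation numbers in the
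last of these is $\tA/\pi$.

\subsection{The list of floating cylinders}
\hfill\break
Recall from section~\ref{intro} that $\Om$ floats in neutral equilibrium
in every orientation with the contact angle $\ga$ precisely when
$\Ga_{\pi-\ga}$ is a caustic. A disc does so for every $\ga$. For the
other domains we obtain \cite[Theorem 5]{Gu} unconditionally.

\begin{thm}\label{float_thm}
Let $\Om$ be a regular convex domain other than a disc, and let
$0<\ga<\pi$. Then $\Om$ floats in neutral equilibrium in every orientation
with the contact angle $\ga$ if and only if one of the following holds:
\begin{itemize}
\item[i)] $\ga=\pi/2$ and $\Om$ has constant width;
\item[ii)] $\ga\in\tA$ and $\Om$ is similar to $\Om_{n(\ga),\tau}$ for a
unique $0<\tau<1$.
\end{itemize}
In the second case $\ga/\pi$ is irrational. Every $\Om_{n,\tau}$ with
$n\ge4$ and $0<\tau<1$ occurs in that case. The possible contact angles
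form the countable dense set $\tA\cup\{\pi/2\}$, which is symmetric about
$\pi/2$.
\begin{proof}
Apply Theorem~\ref{class_thm} with $\de=\pi-\ga$, and use
Lemma~\ref{rolle_lem}. The angle $\pi/2$ is realized by $\Om_{3,\tau}$,
because $\pi/2\in A_3$.
\end{proof}
\end{thm}

\begin{thebibliography}{99}

\bibitem{ASTW} T. Aougab, X. Sun, S. Tabachnikov, Y. Wang,
{\em On curves and polygons with the equiangular chord property},
arXiv:1311.0817.

\bibitem{BBS} S. Baranzini, M. Bialy, A. Sorrentino,
{\em Isoperimetric-type inequalities for Mather's $\beta$-function of
convex billiards}, arXiv:2509.06915.

\bibitem{Bi} M. Bialy,
{\em Gutkin billiard tables in higher dimensions and rigidity},
arXiv:1710.02919.

\bibitem{BFLT} A. Borisov, M. Filaseta, T. Y. Lam, O. Trifonov,
{\em Classes of polynomials having only one non-cyclotomic irreducible
factor}, Acta Arith. {\bf 90} (1999), 121--153.

\bibitem{Cy} V. Cyr,
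{\em A number theoretic question arising in the geometry of plane curves
and in billiard dynamics}, Proc. Amer. Math. Soc. {\bf 140} (2012),
3035--3040.

\bibitem{De} Z. Deng,
{\em A proof of the common root conjecture for Legendre polynomials},
arXiv:2609.22330.

\bibitem{Fi} R. Finn,
{\em Floating bodies subject to capillary attractions},
J. Math. Fluid Mech. {\bf 11} (2009), 443--458.

\bibitem{Gu} E. Gutkin,
{\em Capillary floating and the billiard ball problem},
J. Math. Fluid Mech. {\bf 14} (2012), 363--382; arXiv:1012.2448.

\bibitem{KM} B. Kadets, D. Mangoubi,
{\em Root sharing and $2$-adic interpolation for Legendre polynomials},
arXiv:2611.09312.

\bibitem{Ne} J. Neukirch, {\em Algebraic Number Theory}, Springer, 1999.

\bibitem{ND} K.-H. Nguyen-Dang,
{\em Arithmetic of Jacobi polynomials}, arXiv:2611.35364.

\bibitem{Ta} S. Tabachnikov, {\em Billiards},
Panoramas et Synth\`eses {\bf 1}, Soc. Math. France, 1995.

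\end{thebibliography}

\end{document}
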